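# Exact exponential growth of the expected signature of stopped Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi_n(x)$ be the $n$-th level of the expected signature of Brownian motion started at $x$ and stopped on leaving a bounded domain $\Omega\subset\mathbb R^d$, $d\ge2$. Its radius of convergence is known to be finite. We prove, for all the usual tensor norms and without boundary regularity, that the radius $R$ does not depend on $x$ and that $\|\Phi_n(x)\|\asymp R^{-n}$ at every large level. The only exception is that odd levels vanish at a centre of symmetry. In the Hilbert–Schmidt norm we obtain an asymptotic formula with exponentially small relative error, and we show that $|\lambda_1(\Omega)R^{-2}-\sqrt d|\le5$. In the projective and $\ell^1$ norms we determine $R$ up to an absolute constant.

## 1. Introduction

### Setting

Throughout, $d\ge2$ and $\Omega\subset\mathbb R^d$ is a bounded, connected open set. Let $B$ be standard Brownian motion and $\tau$ its exit time from $\Omega$. For a word $w=i_1\cdots i_n$ in the letters $1,\dots,d$, let $S^w_t$ be the iterated Stratonovich integral of $B$ over $[0,t]$, and let $e_w=e_{i_1}\otimes\cdots\otimes e_{i_n}$. Put
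$$\Phi^w(x)=\mathbb E^xS^w_\tau,\qquad \Phi_n(x)=\sum_{|w|=n}\Phi^w(x)e_w .$$

A family of norms on the spaces $(\mathbb R^d)^{\otimes n}$ is *admissible* if $\|a\otimes b\|=\|a\|\,\|b\|$, and if contraction of any one tensor slot with any $e_i$ has operator norm bounded independently of $n$. Examples are the projective norm $\|\cdot\|_\pi$ over Euclidean space, the injective norm, the coordinate $\ell^1$ norm $\|\cdot\|_1$, and the Hilbert–Schmidt norm $\|\cdot\|_2$. The *radius at $x$* is the radius of convergence of $\sum_n\|\Phi_n(x)\|z^n$.

Let $G:L^2(\Omega)\to H^1_0(\Omega)$ be the inverse of the Dirichlet Laplacian $-\Delta$, let $g$ be its kernel, and let $\lambda_1$ be the least eigenvalue of $-\Delta$. Functions on $\Omega$ are extended by zero. We call $c\in\mathbb R^d$ a *centre* of $\Omega$ if $G$, viewed as an operator on $L^2(\mathbb R^d)$, commutes with the reflection $y\mapsto 2c-y$. This holds if $2c-\Omega=\Omega$, and it implies that equality up to a null set. So there is at most one centre. If $\Omega$ is the interior of its closure, a centre is just a centre of symmetry.

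### Previous results

Chevyrev and Lyons [CL] proved that an expected signature of infinite radius determines the law of the signature. For stopped Brownian motion the following is known.

* Lyons and Ni [LyN] derived a PDE for $\Phi$ and proved that the radius is positive on sufficiently smooth domains.
* Boedihardjo, Diehl, Mezzarobba and Ni [BDMN] proved that it is finite at the centre of the planar disc.
* Li and Ni [LiN] proved that it is finite at every point of a bounded $C^{2,\alpha}$ domain when $2\le d\le8$.
* Zhao [Z, §19] proved that it is positive and finite at every point of every bounded open set, for all $d\ge2$, and that the expected signature nevertheless determines the law.

Zhao also bounds the $\ell^1$ radius for a general stopping time between $\sqrt\beta/(\sqrt8\,d)$ and $4\sqrt\beta$, where $\beta$ is its exponential moment threshold. For the exit time $\beta=\lambda_1/2$, so the $\ell^1$ radius at $x$ satisfies
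$$\frac{\sqrt{\lambda_1}}{4d}\le R_1(x)\le\sqrt{8\lambda_1}. \tag{1.1}$$

To my knowledge these are the strongest previous results. They concern $\limsup_n\|\Phi_n(x)\|^{1/n}$. They do not decide whether this quantity depends on $x$, they do not give the order of an individual level, and (1.1) leaves a gap of order $d$.

### New results

**Theorem 1.** For every admissible norm there is a number $R\in(0,\infty)$, depending only on $\Omega$ and the norm, with the following property. For each $x\in\Omega$ that is not a centre, there are $c,C>0$ and $n_0$ such that
$$cR^{-n}\le\|\Phi_n(x)\|\le CR^{-n}\qquad\text{for all } n\ge n_0 .$$
If $x$ is a centre, the same holds for even $n$, and $\Phi_n(x)=0$ for odd $n$. In particular, the radius equals $R$ at every point of $\Omega$.

Write $R_1,R_2,R_\pi$ for this number in the corresponding norms.

**Theorem 2.** The number $R_2^{-2}$ is the spectral radius, and an algebraically simple eigenvalue, of the explicit operator $\mathcal L$ in (6.1). There is $\theta\in(0,1)$ such that, for every $x\in\Omega$,
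$$R_2^{\,n}\,\|\Phi_n(x)\|_2=\kappa_{n\bmod 2}(x)+O(\theta^n).$$
Here $\kappa_0(x)>0$, and $\kappa_1(x)>0$ unless $x$ is a centre. If $\Omega$ has no centre, then $\kappa_0=\kappa_1$.

**Theorem 3.** For every bounded domain and every $d\ge 2$,
$$(\sqrt2-1)\sqrt{\frac{\lambda_1}{d}}\le R_1\le R_\pi\le\frac{\sqrt{(d+3)\lambda_1}}{d-1},\qquad\quad
\frac{(d-1)^2}{(d+3)\sqrt d}\le\frac{\lambda_1}{R_2^2}\le\sqrt d+5 .$$

The first chain improves both sides of (1.1) in every dimension, and the ratio of its two ends is less than $8$. The second gives $|\lambda_1R_2^{-2}-\sqrt d|\le5$. Thus $R_2\sim d^{-1/4}\sqrt{\lambda_1}$ as $d\to\infty$, uniformly over all bounded domains. The numerical constants are not claimed to be optimal.

### Method

We express $\Phi^w$ through products of $d$ operators $T_1,\dots,T_d$ on a Hilbert space. The main step is to prove that this tuple is irreducible, and that its only possible periodicity comes from a centre of $\Omega$. Both facts follow from a commutation relation $[T_j,X_k]=T_kT_j$.

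Several ideas are borrowed. The hyperbolic development comes from Hambly and Lyons [HL] and was applied to this problem in [BDMN, LiN]. Here an energy inequality replaces their Bessel function computations. Proposition 4.3 is in the spirit of Block's theorem on differentiably simple rings [Bl]. Section 6 adapts the Perron–Frobenius theory of completely positive maps [EH, Sch]. Section 7 adapts the quasi-multiplicativity argument for irreducible matrix families [F]. For standard facts on Schatten classes $\mathcal S_p$, Fredholm determinants and Lidskii's theorem, see [Si].

## 2. An operator model

Let $\mathcal H=\mathcal H(\Omega)=L^2(\Omega;\mathbb C)\oplus L^2(\Omega;\mathbb C^d)$, with inner product linear in the first variable. Define bounded operators
$$N_j(f,F)=(0,fe_j),\qquad K_j(f,F)=(GF_j,\,2\nabla GF_j),\qquad T_j=K_j+N_j,\qquad X_j=y_j+N_j,$$
where $y_j$ denotes multiplication by the $j$-th coordinate. Note that $N_iN_j=0$. Put
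$$T_{i_1\cdots i_n}=T_{i_1}\cdots T_{i_n},\qquad v_0=(1,0),\qquad m=2d+2 .$$
For any $v\in\mathcal H$, the components of $T_wv=(f^w,F^w)$ satisfy
$$F^{jw}=2\nabla f^{jw}+f^we_j,\qquad f^{ijw}=G\big(2\partial_if^{jw}+\delta_{ij}f^w\big). \tag{2.1}$$

**Exhaustion.** Let $\Omega_k\uparrow\Omega$ be smooth, relatively compact subdomains. The Green operator $G_k$ of $\Omega_k$ is $G$ followed by the orthogonal projection of $H^1_0(\Omega)$ onto $H^1_0(\Omega_k)$ in the Dirichlet inner product. These projections tend strongly to the identity, and $G:L^2\to H_0^1$ is compact. Hence $G_k\to G$ in norm from $L^2$ to $H_0^1$.

It follows that $\lambda_1(\Omega_k)\to\lambda_1$, and that the operators $T_j^{(k)}$ on $\mathcal H$, defined with $G_k$ in place of $G$, converge in norm to $T_j$. The subspace $\mathcal H(\Omega_k)$ reduces the $T_j^{(k)}$, and on it they are the operators belonging to $\Omega_k$.

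**Lemma 2.1.**

1. Each $T_iT_j$ is compact, and $T_w$ is trace class for $|w|\ge m$.
2. For $|u|=m$, the first component of $T_uv$ depends continuously on $v\in\mathcal H$ as an element of $C^2_{\rm loc}(\Omega)$. If $\Omega$ is smooth, the same holds in $C^2(\overline\Omega)$.
3. The first component of $T_wv_0$ is $\Phi^w$.

*Proof.* (1) By comparison with a cube, the $k$-th eigenvalue of $G$ is $O(k^{-2/d})$. The operator $K_j^*K_j$ acts as $G^2+4G$ on the component $F_j$, so $K_j\in\mathcal S_{d+1}$. Since $N_iN_j=0$, also $T_iT_j\in\mathcal S_{d+1}$. Hölder's inequality for Schatten norms gives the claim.

(2) By (2.1) and interior elliptic regularity, $T_w$ maps $\mathcal H$ continuously into $H^{|w|}_{\rm loc}\oplus H^{|w|-1}_{\rm loc}$ for $|w|\ge1$. On a smooth domain this holds up to the boundary. Apply the Sobolev embedding.

(3) On a smooth domain, the $\Phi^w$ are the unique classical solutions of
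$$\Phi^\emptyset=1,\qquad\Phi^i=0,\qquad-\Delta\Phi^{ijw}=2\partial_i\Phi^{jw}+\delta_{ij}\Phi^w,\qquad\Phi^{ijw}|_{\partial\Omega}=0;$$
see [LyN] and [LiN, §3]. This is (2.1) for $v=v_0$.

In general, use the exhaustion. The first components of $T_w^{(k)}v_0$ converge to that of $T_wv_0$ in $L^2$. By interior estimates and induction on $|w|$, they converge in $C^\infty_{\rm loc}$. The exit times from $\Omega_k$ increase to $\tau$. Since $\tau$ has all moments, the Burkholder–Davis–Gundy inequality and induction show that $\sup_{t\le\tau}|S_t^w|$ has all moments. Dominated convergence completes the proof. ∎

Define
$$\phi_n(v,\ell)=\sum_{|w|=n}\langle T_wv,\ell\rangle e_w .$$
By Lemma 2.1, for $x\in\Omega$ and $|u|=m$ there is a real vector $\ell_{x,u}\in\mathcal H$ such that $\langle v,\ell_{x,u}\rangle$ is the value at $x$ of the first component of $T_uv$. Therefore
$$\Phi_{m+n}(x)=\sum_{|u|=m}e_u\otimes\phi_n(v_0,\ell_{x,u}). \tag{2.2}$$

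**Lemma 2.2.** The $X_k$ commute, and $[T_j,X_k]=T_kT_j$.

*Proof.* The product $X_kX_l=y_ky_l+y_kN_l+y_lN_k$ is symmetric in $k,l$. For $v=(f,F)$, put $h=GF_j$ and $z=G(2\partial_kh+\delta_{jk}f)$. We have $y_kh\in H_0^1$ and $-\Delta(y_kh)=y_kF_j-2\partial_kh$. Hence $G(y_kF_j+\delta_{jk}f)=y_kh+z$, and
$$T_jX_kv=\big(y_kh+z,\;2y_k\nabla h+2he_k+2\nabla z+y_kfe_j\big),$$
$$X_kT_jv=\big(y_kh,\;2y_k\nabla h+y_kfe_j+he_k\big).$$
The difference is $(z,\,2\nabla z+he_k)=T_kT_jv$. ∎

## 3. An energy inequality for the hyperbolic development

On $\mathbb R^{1+d}$ define $M_j(a_0,a')=(a_j,a_0e_j)$, and let $e_0=(1,0)$. The $M_j$ are skew for the Lorentz form $(a|b)=a_0b_0-a'\cdot b'$. Put $\mathcal M=\sum_jM_j\otimes T_j$, and write $r(\cdot)$ for the spectral radius.

**Proposition 3.1.** $r(\mathcal M)\ge\dfrac{d-1}{\sqrt{(d+3)\lambda_1}}$.

*Proof.* The spectral radius is upper semicontinuous in norm. By the exhaustion we may therefore assume that $\Omega$ is smooth. For $t\ge0$ with $t\,r(\mathcal M)<1$, put
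$$u=u_t=\sum_wt^{|w|}\Phi^wM_we_0 .$$
The term of degree $n$ is the first component of $t^n\mathcal M^n(e_0\otimes v_0)$. By Lemma 2.1(2), the series converges in $C^2(\overline\Omega)$, locally uniformly in $t$. With $D_i=\partial_i+tM_i$, equation (2.1) gives
$$\sum_iD_i^2u=0\ \text{ in }\Omega,\qquad u=e_0\ \text{ on }\partial\Omega .$$
Note that $\partial_i(a|b)=(D_ia|b)+(a|D_ib)$.

Suppose that $(u|u)>0$ on $\overline\Omega$. Write $u=\mu\nu$ with $\mu=(u|u)^{1/2}$. Then $(\nu|\nu)=1$, $\nu_0\ge1$ and $(\nu|D_i\nu)=0$. The form is negative definite on the orthogonal complement of $\nu$, so
$$V:=-\sum_i(D_i\nu|D_i\nu)\ge0 .$$
Pairing the equation for $u$ with $\nu$ gives
$$-\Delta\mu=V\mu. \tag{3.1}$$
Thus $\mu$ is superharmonic, and $\mu\ge1$.

It follows that the continuous function $t\mapsto\min_{\overline\Omega}(u_t|u_t)$ takes no value in $(0,1)$. It equals $1$ at $t=0$. So the supposition, and hence (3.1), holds for all $t$ under consideration.

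Let $\psi$ be the positive first Dirichlet eigenfunction, with $\int\psi^2=1$. Multiplying (3.1) by $\psi^2/\mu$ and integrating by parts gives
$$\int V\psi^2=\int\big(2\psi\nabla\psi\cdot\nabla\log\mu-\psi^2|\nabla\log\mu|^2\big)\le\int|\nabla\psi|^2=\lambda_1. \tag{3.2}$$

Put $b=\nu'/\nu_0$, so that $1-|b|^2=\nu_0^{-2}$. For $a=D_i\nu$, differentiation gives
$$\partial_ib+t(e_i-b_ib)=(a'-a_0b)/\nu_0 .$$
Since $(a|\nu)=0$, we have $a_0=a'\cdot b$, and hence $|a'-a_0b|^2\le|a'|^2-a_0^2=-(a|a)$. Taking the $i$-th component and summing over $i$, we obtain
$$\operatorname{div}b+t(d-|b|^2)\le\sqrt{d\,V(1-|b|^2)} .$$

Integrate this against $\psi^2$, and put $s=(\int|b|^2\psi^2)^{1/2}\le1$. By (3.2) and Cauchy–Schwarz,
$$t(d-s^2)\le\sqrt{\lambda_1}\Big(2s+\sqrt{d(1-s^2)}\Big).$$
By Cauchy–Schwarz again,
$$\Big(2s+\sqrt{d(1-s^2)}\Big)^2\le\Big(\frac4{d-1}+1\Big)\big((d-1)s^2+d(1-s^2)\big)=\frac{d+3}{d-1}\,(d-s^2).$$
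Since $d-s^2\ge d-1$, we get $t^2\le(d+3)\lambda_1/(d-1)^2$. This holds whenever $t\,r(\mathcal M)<1$, which proves the proposition. ∎

**Corollary 3.2.** Some $T_w$ with $|w|\ge m$ has a nonzero eigenvalue.

*Proof.* The trace class operator $\mathcal M^m$ has a nonzero eigenvalue, so its Fredholm determinant is not constant. Hence
$$\operatorname{tr}\mathcal M^{n}=\sum_{|w|=n}\operatorname{tr}M_w\,\operatorname{tr}T_w\neq0$$
for some positive multiple $n$ of $m$. So some $T_w$ has nonzero trace, and Lidskii's theorem applies. ∎

## 4. Irreducibility

**Lemma 4.1.** Let $W$ be a closed subspace of $\mathcal H(\Omega)$, or of $\mathcal H(\Omega)\oplus\mathcal H(\Omega')$ for two bounded domains, with the operators acting on each summand. Suppose that $W$ is invariant under all $T_j$ and $X_k$. Then $W$ is invariant under all $N_j$, all $K_j$, and multiplication by every function in $L^\infty(\mathbb R^d)$.

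*Proof.* Fix $j$ and choose $k\ne j$, which is possible because $d\ge2$. Let $\omega_t=e^{ity_k}$, so that $e^{itX_k}=\omega_t(1+itN_k)$. Since $K_jN_k=0$,
$$e^{-itX_k}T_je^{itX_k}=N_j+(1-itN_k)\,\omega_{-t}K_j\omega_t .$$
This operator preserves $W$. For $v=(f,F)\in W$ and $v'=(f',F')\in W^\perp$ we therefore have
$$0=\langle N_jv,v'\rangle+\langle K_j\omega_tv,\omega_tv'\rangle-it\,\langle G\omega_tF_j,\omega_tF_k'\rangle. \tag{4.1}$$
With two domains, each term is a sum of two such terms.

The middle term tends to $0$ as $t\to\infty$, because $K_j$ is compact and $\omega_tv\to0$ weakly. For $h\in L^2(\Omega)$, Poincaré's inequality gives $\langle Gh,h\rangle\le C\|h\|_{H^{-1}(\mathbb R^d)}^2$. Consequently
$$\int_{\mathbb R}\langle G\omega_th,\omega_th\rangle\,dt\le C\iint\frac{|\hat h(\eta)|^2}{1+|\eta+te_k|^2}\,dt\,d\eta<\infty .$$
By Cauchy–Schwarz, $t\mapsto\langle G\omega_tF_j,\omega_tF'_k\rangle$ is integrable. So the last term of (4.1) tends to $0$ along some sequence $t\to\infty$, and $\langle N_jv,v'\rangle=0$.

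Thus $W$ is invariant under all $N_j$, and hence under $K_j=T_j-N_j$ and $y_j=X_j-N_j$. Every bounded multiplier lies in the weak operator closure of the polynomials in $y$. ∎

**Lemma 4.2.** The only closed subspaces of $\mathcal H$ invariant under all $T_j$ and $X_k$ are $0$ and $\mathcal H$.

*Proof.* Let $W$ be such a subspace, and let $0\neq v=(f,F)\in W$. We use Lemma 4.1 repeatedly. After applying $N_1$ if necessary, some $F_j$ is nonzero. After multiplying by a unimodular function, $F_j\ge0$. Then $h=GF_j>0$ almost everywhere, since $\Omega$ is connected.

Now $N_kK_jv=(0,he_k)\in W$ for every $k$. Applying multipliers gives $0\oplus L^2(\Omega;\mathbb C^d)\subset W$. Then $(h,0)=K_jv-(0,2\nabla h)\in W$, and applying multipliers again gives $W=\mathcal H$. ∎

We now remove the $X_k$ from this statement. Let $\mathcal A$ be the norm-closed unital algebra generated by the $T_j$. Recall that the Riesz projection of a compact operator at a nonzero eigenvalue has finite rank and is a norm limit of polynomials in that operator.

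**Proposition 4.3.** The algebra $\mathcal A$ contains all compact operators. In particular, the $T_j$ have no common closed invariant subspace other than $0$ and $\mathcal H$. Moreover, every rank-one operator is a trace-norm limit of linear combinations of the $T_w$ with $|w|\ge m$.

*Proof.* By Lemma 2.2, the derivations $\delta_k(a)=[a,X_k]$ map $\mathcal A$ into itself. By Corollary 3.2, $\mathcal A$ contains a nonzero idempotent of finite rank. Choose one, $P$, of least rank. The algebra $\mathcal B=P\mathcal AP$ acts on the finite-dimensional space $E=P\mathcal H$.

Each element of $\mathcal B$ has only one eigenvalue on $E$, since otherwise one of its spectral projections would have smaller rank than $P$. By Burnside's theorem, every irreducible subquotient of $E$ is therefore one-dimensional. So in some basis $\mathcal B$ consists of triangular matrices with constant diagonal. Let $\mathcal N$ be the set of its traceless elements. Then
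$$\mathcal B=\mathbb CP+\mathcal N,\qquad E_0:=\{v\in E:\mathcal Nv=0\}\ne0 .$$

Put $Y_k=PX_kP$. For $b\in\mathcal B$ we have $[b,Y_k]=P\delta_k(b)P\in\mathcal B$. Also
$$P\delta_k(P)\delta_l(P)P=Y_kY_l-PX_kX_lP,$$
so $[Y_k,Y_l]\in\mathcal B$, because the $X_k$ commute. Commutators on $E$ are traceless, so both $[b,Y_k]$ and $[Y_k,Y_l]$ lie in $\mathcal N$. Thus the $Y_k$ preserve $E_0$ and commute on it. Let $v\in E_0$ be a common eigenvector.

We have $X_kv=Y_kv-\delta_k(P)v\in\mathcal Av$. Hence
$$X_kav=aX_kv-\delta_k(a)v\in\mathcal Av\qquad(a\in\mathcal A). \tag{4.2}$$
By Lemma 4.2, $\mathcal Av$ is dense. Therefore $E=P\mathcal Av=\mathcal Bv=\mathbb Cv$. So $P=\langle\cdot,\ell\rangle v$ for some $\ell$, and $Y_k\in\mathbb CP$.

Similarly $PX_k=Y_k+P\delta_k(P)\in P\mathcal A$, and so $PaX_k=PX_ka+P\delta_k(a)\in P\mathcal A$. Thus the proper closed subspace $\{h:P\mathcal Ah=0\}$ is invariant under all $T_j$ and $X_k$. By Lemma 4.2 it is zero, which means that $\mathcal A^*\ell$ is dense. The operators $aPa'$ with $a,a'\in\mathcal A$ therefore approximate every rank-one operator, and $\mathcal A$ contains all compact operators.

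Finally, fix a nonzero $T_u$ with $|u|\ge m$. Every rank-one operator has the form $aT_ua'$ with $a,a'$ of rank one. Approximating $a$ and $a'$ in operator norm by polynomials in the $T_j$ gives the last assertion. ∎

## 5. Periodicity forces a centre

If $\Omega$ has a centre $c$, define
$$J(f,F)=\big(f(2c-\cdot),\,-F(2c-\cdot)\big).$$
This is a self-adjoint unitary with $JT_j=-T_jJ$ and $Jv_0=v_0$. **If $\Omega$ has no centre, put $J=0$.**

**Proposition 5.1.** Let $|\zeta|=1$. Let $W\subset\mathcal H\oplus\mathcal H$ be a closed subspace invariant under all $\tilde T_j=T_j\oplus\zeta T_j$, and different from $0$, $\mathcal H\oplus0$, $0\oplus\mathcal H$ and $\mathcal H\oplus\mathcal H$. Then one of the following holds:

* $\zeta=1$, and $W$ is the graph of a multiple of the identity;
* $\zeta=-1$, $\Omega$ has a centre, and $W$ is the graph of a multiple of $J$.

*Proof.* If $W$ met either summand nontrivially, Proposition 4.3 would make it one of the four excluded spaces. So both coordinate projections are injective on $W$. By Proposition 4.3 again, both map every nonzero invariant subspace of $W$ onto a dense subspace of $\mathcal H$.

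*Step 1: a subspace that is also invariant under the $X_k$, suitably shifted.* Let $\tilde{\mathcal A}$ be the closed unital algebra generated by the $\tilde T_j$. By Proposition 4.3, some linear combination $a=\sum a_wT_w$ of words of length at least $m$ is so close to a rank-one idempotent that it has an algebraically simple nonzero eigenvalue. The Riesz projection of the compact operator $\sum a_w\tilde T_w$ at this eigenvalue has the form $\tilde P=P\oplus P'\in\tilde{\mathcal A}$, with $P$ of rank one.

The subspace $\tilde PW\subset W$ projects bijectively onto both $P\mathcal H$ and $P'\mathcal H$. So $P'$ has rank one, and $\tilde PW=\mathbb C\tilde v$ for some $\tilde v\ne0$. We can therefore choose $b_k\in\mathbb C$ such that
$$\tilde X_k=X_k\oplus(\zeta X_k+b_k)$$
satisfies $\tilde P\tilde X_k\tilde P\in\mathbb C\tilde P$. We also have $[\tilde T_j,\tilde X_k]=\tilde T_k\tilde T_j$. The computation (4.2) now shows that
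$$W_0:=\overline{\tilde{\mathcal A}\tilde v}\subset W$$
is invariant under all $\tilde X_k$.

*Step 2: $\zeta=\pm1$.* Fix $k$. Let $I$ be the projection of $\overline\Omega$ onto the $k$-th axis, and let $I'=\zeta I+b_k\subset\mathbb C$. These are segments of equal length. We claim that $I=I'$.

Otherwise, choose a nonzero $\chi\in C_c^\infty(\mathbb R)$ supported in $I\setminus I'$. We have
$$(z-X_k)^{-1}=(z-y_k)^{-1}+(z-y_k)^{-2}N_k ,$$
so the resolvent of $\tilde X_k$ is analytic on the connected set $\mathbb C\setminus(I\cup I')$. It preserves $W_0$ for large $z$, and hence on all of that set. As $\varepsilon\downarrow0$,
$$\frac1{2\pi i}\int\chi(s)\Big[(s-i\varepsilon-\tilde X_k)^{-1}-(s+i\varepsilon-\tilde X_k)^{-1}\Big]ds\;\longrightarrow\;\big(\chi(y_k)+\chi'(y_k)N_k\big)\oplus0$$
in norm. Indeed, the first block is given by the Poisson integrals of $\chi$ and $\chi'$, and the resolvent in the second block is analytic near $\operatorname{supp}\chi$.

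The limit maps $W_0$ into $W\cap(\mathcal H\oplus0)=0$. So its first block vanishes on a dense subspace, which is impossible. Hence $I=I'$ for every $k$. This forces $\zeta=\pm1$ and $b=(b_k)\in\mathbb R^d$, with $b=0$ if $\zeta=1$.

*Step 3: identification of $W$.* Let $\Omega'=\zeta\Omega+b$, with Green operator $G'$ and kernel $g'$. Define a unitary $U:\mathcal H(\Omega)\to\mathcal H(\Omega')$ by
$$U(f,F)(\zeta y+b)=(f(y),\zeta F(y)).$$
It conjugates $\zeta T_j$ and $\zeta X_k+b_k$ to the operators $T_j$ and $X_k$ of $\Omega'$. So Lemma 4.1 applies to $W_1=(1\oplus U)W_0$.

Let $\Gamma\neq0$ be the space of pairs $(f,f')$ of first components of elements of $W_1$. It is invariant under bounded multipliers and, by applying $K_1N_1$, under $G\oplus G'$. Applying $N_1$ shows that
$$\big((0,fe_1),(0,f'e_1)\big)\in W_1\qquad\text{for all }(f,f')\in\Gamma. \tag{5.1}$$
Hence $f=0$ if and only if $f'=0$. Multiplying by indicator functions, we see that $f$ and $f'$ have the same zero set up to a null set.

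Apply $G\oplus G'$ to a nonzero pair with $f\ge0$. This gives $(h,h')\in\Gamma$ with $h>0$ almost everywhere on $\Omega$. Thus $\Omega\subset\Omega'$ up to a null set. The volumes are equal, so the two domains agree up to a null set.

Put $\mu=h'/h$. If $(f,f')\in\Gamma$ and $q=(1+|f|+h)^{-1}$, then the pair $qh\,(f,f')-qf\,(h,h')\in\Gamma$ has first entry zero. So its second entry is zero too, and $f'=\mu f$. In particular,
$$G'(q\mu h)=\mu\, G(qh)\qquad\text{for every }q\in L^\infty .$$
Therefore $g'(x,y)\mu(y)=\mu(x)g(x,y)$ almost everywhere. Both kernels are positive and symmetric, so $\mu(x)/\mu(y)$ is positive and equal to its reciprocal. Hence $\mu$ is constant and $G'=G$.

If $\zeta=1$, then $U$ is the identity. If $\zeta=-1$, we have just shown that $b/2$ is a centre, and $U=J$. By (5.1), $W_1$ contains a nonzero vector of the graph of $\mu\cdot\mathrm{id}$. By Proposition 4.3 it contains that whole graph. So $W$ contains the graph of $\mu U^{-1}$, and equals it because the first projection is injective on $W$. ∎

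## 6. The transfer operator and the proof of Theorem 2

On the Hilbert space $\mathcal S_2$ of Hilbert–Schmidt operators on $\mathcal H$, define
$$\mathcal L(Y)=\sum_{j=1}^dT_jYT_j^* . \tag{6.1}$$
Its adjoint is $\mathcal L^*(Y)=\sum_jT_j^*YT_j$. By Lemma 2.1, $\mathcal L^2$ is compact. If $T_wv=\alpha v$ and $Y=\langle\cdot,v\rangle v$, then $\mathcal L^{k|w|}(Y)\ge|\alpha|^{2k}Y$. So Corollary 3.2 gives
$$\rho:=r(\mathcal L)^{1/2}>0 .$$

**Proposition 6.1.** There are injective positive operators $Q,Z\in\mathcal S_2$, commuting with $J$ and satisfying $\operatorname{tr}QZ=1$, and there is $\theta\in(0,1)$, such that
$$\rho^{-2n}\mathcal L^n(Y)=\operatorname{tr}(QY)\,Z+(-1)^n\operatorname{tr}(QJY)\,JZ+O\big(\theta^n\|Y\|_{\mathcal S_2}\big).$$

*Proof.* In this proof we divide each $T_j$ by $\rho$. This does not change invariant subspaces, and it makes $r(\mathcal L)=1$.

*Fixed points.* The Krein–Rutman theorem says that a compact operator which preserves a closed generating cone and has positive spectral radius has an eigenvector in the cone for that radius. Apply it to $(\mathcal L^*)^2$ on the self-adjoint part of $\mathcal S_2$, obtaining a nonzero fixed point $Q_0\ge0$. Then $Q=Q_0+\mathcal L^*Q_0$ is fixed by $\mathcal L^*$. Its kernel is invariant under the $T_j$, so $Q$ is injective by Proposition 4.3.

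For $Y\ge0$, the trace norm of $Q^{1/2}\mathcal L^n(Y)Q^{1/2}$ equals $\operatorname{tr}QY$. By linearity, this sequence of operators is bounded for every $Y\in\mathcal S_2$. So $\mathcal L$ has no nontrivial Jordan block on the unit circle. Since $\mathcal L^2$ is compact,
$$\mathcal L^n=\sum_\zeta\zeta^n\mathcal P_\zeta+O(\theta^n), \tag{6.2}$$
where the sum is over finitely many unimodular eigenvalues, and $\mathcal P_\zeta$ projects onto the corresponding finite-dimensional eigenspace.

For $n\geq m$, the operators $Z_n=\sum_{|w|=n}T_wT_w^*$ lie in $\mathcal S_2$ and satisfy $\mathcal LZ_n=Z_{n+1}$. Let $Z\ge0$ be their Cesàro limit. Then $\mathcal LZ=Z$ and $\operatorname{tr}QZ=\operatorname{tr}QZ_m>0$. Normalize $Q$ so that $\operatorname{tr}QZ=1$. The kernel of $Z$ is invariant under the $T_j^*$, so $Z$ is injective.

*Normalization.* Since $\sum_j\|Z^{1/2}T_j^*h\|^2=\|Z^{1/2}h\|^2$, there are contractions $V_j$ with
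$$T_jZ^{1/2}=Z^{1/2}V_j,\qquad\sum_jV_jV_j^*=1 .$$
The map $\mathcal E(A)=\sum_jV_jAV_j^*$ is a contraction on bounded operators. So its predual $\mathcal E_*(A)=\sum_jV_j^*AV_j$ is a contraction on $\mathcal S_1$.

The map $\iota(Y)=Z^{1/2}YZ^{1/2}$ is bounded from $\mathcal S_2$ to $\mathcal S_1$, has dense range, and satisfies $\mathcal E_*\iota=\iota\mathcal L^*$. In particular, $\sigma=\iota(Q)$ is positive, injective and fixed by $\mathcal E_*$.

*Unimodular eigenvalues.* Let $\mathcal LY=\zeta Y$, with $Y\ne0$ and $|\zeta|=1$. By Cauchy–Schwarz,
$$|\langle Yh,h'\rangle|=|\langle\mathcal L^n(Y)h,h'\rangle|\le\|Y\|\,\langle Z_nh,h\rangle^{1/2}\langle Z_nh',h'\rangle^{1/2}.$$
Averaging over $n$ gives the same bound with $Z$ in place of $Z_n$. Hence $Y=Z^{1/2}AZ^{1/2}$ for a bounded operator $A\ne0$, and $\mathcal E(A)=\zeta A$. Expanding the product gives
$$\sum_j(V_jA-\zeta AV_j)(V_jA-\zeta AV_j)^*=\mathcal E(AA^*)-AA^* .$$
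The right side has trace zero against $\sigma$. Therefore $V_jA=\zeta AV_j$ for all $j$, and consequently $\mathcal E_*(A^*\sigma)=\zeta A^*\sigma$.

Consider the contractions $\frac1n\sum_{k<n}\zeta^{-k}\mathcal E_*^k$. By (6.2), they converge pointwise on the range of $\iota$, with limits in the finite-dimensional space $\iota(\ker(\mathcal L^*-\zeta))$. By density the same holds on all of $\mathcal S_1$. Applying this to $A^*\sigma$ gives $A^*\sigma=\iota(Y')$ for some $Y'\in\mathcal S_2$. That is,
$$A^*Z^{1/2}Q=Z^{1/2}Y'. \tag{6.3}$$

Let $W$ be the closure of $\{(Z^{1/2}h,Z^{1/2}Ah):h\in\mathcal H\}$. It is invariant under $T_j\oplus\bar\zeta T_j$, and both of its coordinate projections are nonzero. By (6.3), it is orthogonal to every vector $(-Y'h,Qh)$, so $W\ne\mathcal H\oplus\mathcal H$. Proposition 5.1 now gives two possibilities. Either $\zeta=1$ and $Y\in\mathbb CZ$, or $\zeta=-1$, there is a centre, and $Y\in\mathbb CJZ$.

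Thus $\mathcal P_1(Y)=\operatorname{tr}(QY)Z$. If there is a centre, then $\mathcal L(JY)=-J\mathcal L(Y)$, so $\mathcal P_{-1}(Y)=J\mathcal P_1(JY)$. In that case $JZJ$ and $JQJ$ are positive fixed points of $\mathcal L$ and $\mathcal L^*$, with the same norms as $Z$ and $Q$. By simplicity they equal $Z$ and $Q$. ∎

Taking $Y=\langle\cdot,v'\rangle v$ in Proposition 6.1, we obtain, uniformly over unit vectors,
$$\rho^{-2n}\sum_{|w|=n}\langle T_wv,\ell\rangle\overline{\langle T_wv',\ell'\rangle}=\langle Qv,v'\rangle\langle Z\ell',\ell\rangle+(-1)^n\langle QJv,v'\rangle\langle JZ\ell',\ell\rangle+O(\theta^n). \tag{6.4}$$

For $s\in\mathbb Z/2\mathbb Z$, let $\mathcal H_s$ be the range of $1+(-1)^sJ$, and let $\Pi_s$ be the orthogonal projection onto it. If there is a centre, these are the two eigenspaces of $J$. Otherwise $\mathcal H_0=\mathcal H_1=\mathcal H$. In both cases $v_0\in\mathcal H_0$ and $T_j\mathcal H_s\subset\mathcal H_{s+1}$, so
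$$\phi_n(v_0,\ell)=\phi_n(v_0,\Pi_n\ell). \tag{6.5}$$

**Lemma 6.2.** Let $x\in\Omega$. If $x$ is a centre, then $\Phi_n(x)=0$ for all odd $n$. If $s=0$, or if $x$ is not a centre, then $\Pi_s\ell_{x,u}\ne0$ for some word $u$ of length $m$.

*Proof.* Suppose that $x$ is a centre and $|w|$ is odd. Then $T_wv_0\in\mathcal H_1$. So the continuous function $\Phi^w$ is odd about $x$, and it vanishes there.

For the second assertion, suppose that $\Pi_s\ell_{x,u}=0$ for all $u$. Since $m$ is even, (2.2) and (6.5) give $\Phi_n(x)=0$ for all $n\ge m$ of parity $s$. For the word consisting of $n\ge2$ copies of the letter $k$, Itô's formula gives
$$\Phi^{k\cdots k}(x)=\frac{\mathbb E^x(B^k_\tau-x_k)^n}{n!}=\int_\Omega g(x,y)\frac{(y_k-x_k)^{n-2}}{(n-2)!}\,dy .$$
This is positive for even $n$, which settles the case $s=0$. If there is no centre, then $\Pi_1=\Pi_0$ and we are done.

If there is a centre $c\ne x$, choose $k$ with $c_k\ne x_k$. The projection of $\overline\Omega$ onto the $k$-th axis is symmetric about $c_k$, so one of its endpoints is strictly farther from $x_k$ than the other. Since $g(x,\cdot)$ is positive and integrable, the integral is nonzero for all large $n$. This is again a contradiction. ∎

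**Proof of Theorem 2.** By (2.2) and (6.4),
$$\rho^{-2n}\|\Phi_{m+n}(x)\|_2^2=\langle Qv_0,v_0\rangle\sum_{|u|=m}\big\langle(1+(-1)^nJ)Z\ell_{x,u},\,\ell_{x,u}\big\rangle+O(\theta^n).$$
The operator $1+(-1)^nJ$ is a positive multiple of $\Pi_n$ and commutes with $Z$. Since $Q$ and $Z$ are injective, the main term is positive whenever some $\Pi_n\ell_{x,u}$ is nonzero. It does not depend on $n$ if $J=0$.

Lemma 6.2 now gives the asymptotic formula, with $R_2=1/\rho$. The eigenvalue $\rho^2$ is algebraically simple by Proposition 6.1. ∎

## 7. General norms: proof of Theorem 1

The operators $T_j$ and $J$ preserve real functions. Let $\mathcal A_n$ be the real span of the $T_w$ with $|w|=n$.

**Lemma 7.1.** Let $0\ne v\in\mathcal H_s$ and $\tilde v\in\mathcal H_{s'}$ be real. As $n\to\infty$ with $n\equiv s'-s\pmod 2$, the distances from $\tilde v$ to $\mathcal A_nv$ and to $\mathcal A_n^*v$ tend to zero.

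*Proof.* Let $K=\langle\cdot,Qv'\rangle Z\ell'$. By (6.4),
$$\rho^{-2n}\sum_{|w|=n}\overline{\langle T_wv',\ell'\rangle}\,T_w-\big(K+(-1)^nJKJ\big)\longrightarrow0$$
in operator norm. Such $K$ span a dense subspace of the compact operators. Taking real parts, we find that the distance from $K+(-1)^nJKJ$ to $\mathcal A_n$ tends to zero for every real compact $K$.

Choose $K$ with $Kv=\tilde v$. For $n\equiv s'-s$, the operator $K+(-1)^nJKJ$ sends $v$ to $2\tilde v$ if there is a centre, and to $\tilde v$ otherwise. For the adjoint statement, choose $K$ with $K^*v=\tilde v$. ∎

From now on all vectors and operators are real. Fix an admissible norm and put
$$\gamma_n=\sup\{\|\phi_n(v,\ell)\|:\|v\|,\|\ell\|\le1\}.$$
All constants below are independent of $n$ and $n'$.

**Step 1: a lower bound for $\gamma_n$.** The identity $\phi_{n+1}(v,\ell)=\sum_j\phi_n(T_jv,\ell)\otimes e_j$ gives
$$\gamma_{n+1}\le C\gamma_n. \tag{7.1}$$
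For unit vectors $v,\ell$ and a trace class operator $K$, put
$$\Psi(K)=\sum_{|w|=n,\,|w'|=n'}\langle T_wKT_{w'}v,\ell\rangle\, e_w\otimes e_{w'} .$$
If $K=\langle\cdot,\ell'\rangle v'$, then $\Psi(K)=\phi_n(v',\ell)\otimes\phi_{n'}(v,\ell')$. The singular value decomposition therefore gives
$$\|\Psi(K)\|\le\|K\|_{\mathcal S_1}\gamma_n\gamma_{n'}. \tag{7.2}$$
Apply the same decomposition to each $K=T_u$ with $|u|=m$, inserting $e_u$ between the two tensor factors. Summing over $u$ gives
$$\gamma_{n+m+n'}\le C\gamma_n\gamma_{n'} .$$

Thus $(C\gamma_{n-m})_{n\ge m}$ is submultiplicative. By Fekete's lemma, $\varrho=\lim\gamma_n^{1/n}$ exists and is finite. It is positive by Corollary 3.2, because contracting all slots gives $\|T_w\|\le C^{|w|}\gamma_{|w|}$. Fekete's lemma also gives
$$\gamma_n\ge c\varrho^n. \tag{7.3}$$

**Step 2: reduction to finitely many vectors.** We have
$$\phi_{n+4}(v,\ell)=\sum_{|u|=|u'|=2}e_u\otimes\phi_n(T_{u'}v,T_u^*\ell)\otimes e_{u'} .$$
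As $v,\ell$ range over the unit ball, the vectors $T_{u'}v$ and $T_u^*\ell$ stay in a compact set. Expand them in an orthonormal basis contained in $\mathcal H_0\cup\mathcal H_1$, and truncate the expansions. For every $\varepsilon>0$, this gives a finite set $\mathcal F\subset\mathcal H_0\cup\mathcal H_1$ of unit vectors such that
$$\gamma_{n+4}\le C_\varepsilon\alpha_n+\varepsilon\gamma_n,\qquad\text{where }\ \alpha_n=\max_{v,\ell\in\mathcal F}\|\phi_n(v,\ell)\|. \tag{7.4}$$

**Step 3: an upper bound for $\gamma_n$.** Let $\eta>0$ and $v,\ell,v',\ell'\in\mathcal F$. By Proposition 4.3, the operator $K=\langle\cdot,\ell'\rangle v'$ is within $\eta$ in trace norm of a finite real combination of operators $T_u$.

Each $\Psi(T_u)$ is obtained from $\phi_{n+|u|+n'}(v,\ell)$ by contracting $|u|$ slots. By (7.1), its norm is at most $C^{|u|}\gamma_{n+n'}$. Using (7.2) for the error, we obtain
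$$\alpha_n\alpha_{n'}\le C_{\varepsilon,\eta}\gamma_{n+n'}+\eta\gamma_n\gamma_{n'} .$$
By (7.4) and (7.1),
$$\gamma_{n+4}\gamma_{n'+4}\le C_\varepsilon^2\alpha_n\alpha_{n'}+C\varepsilon\gamma_n\gamma_{n'},$$
with $C$ independent of $\varepsilon$. Choose $\varepsilon$ small, and then $\eta$ small. With $a_n=\gamma_n\varrho^{-n}$, these two inequalities give
$$a_{n+4}a_{n'+4}\le C'a_{n+n'}+\tfrac12a_na_{n'} . \tag{7.5}$$

The series $\Sigma(z)=\sum_{n'}a_{n'}z^{n'}$ converges for $0<z<1$. By (7.3) it tends to infinity as $z\uparrow1$. So for each fixed $k$,
$$\Sigma(z)^{-1}\sum_{n'}a_{n'+k}z^{n'}\longrightarrow1\qquad(z\uparrow1).$$
Multiply (7.5) by $z^{n'}/\Sigma(z)$, sum over $n'$, and let $z\uparrow1$. This gives $a_{n+4}\le C'+\frac12a_n$, so $(a_n)$ is bounded. Thus
$$c\varrho^n\le\gamma_n\le C\varrho^n . \tag{7.6}$$
Put $R=1/\varrho$. The upper bound in Theorem 1 follows from (2.2) and (7.6).

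**Step 4: the lower bound at a point.** By (7.6), and (7.4) with $\varepsilon$ small, we can fix $\mathcal F$ so that $\alpha_n\ge c'\varrho^n$ for all $n$.

Fix $x$ and a parity $s$, with $s=0$ if $x$ is a centre. By Lemma 6.2, there is a word $u$ with $\ell:=\Pi_s\ell_{x,u}\ne0$. Consider only levels $n\equiv s \pmod 2$. A pair $v',\ell'\in\mathcal F$ contributes to $\alpha_n$ only if $v'\in\mathcal H_p$ and $\ell'\in\mathcal H_{p+s}$ for some $p\in\{0,1\}$.

Let $0<\eta<1$. By Lemma 7.1, there is a single large even $k$ such that, for each of these finitely many pairs, we can find $A\in\mathcal A_{k+p}$ and $A'\in\mathcal A_{k-p}$ with
$$\|Av_0-v'\|\le\eta,\qquad\|A'^*\ell-\ell'\|\le\eta .$$
The tensor $\phi_n(Av_0,A'^*\ell)$ is a fixed linear combination of contractions of $\phi_{n+2k}(v_0,\ell)$. By (6.5) and (2.2), the latter is a contraction of $\Phi_{m+n+2k}(x)$. Hence
$$c'\varrho^n\le\alpha_n\le C_\eta\|\Phi_{m+n+2k}(x)\|+3\eta\gamma_n .$$
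For small $\eta$, (7.6) lets us absorb the last term into the left side. Since $m+2k$ is even, this proves the lower bound at all large levels of parity $s$. Together with Lemma 6.2, it completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

By Section 7, in each admissible norm $1/R=\lim\gamma_n^{1/n}$. Since $\|\cdot\|_\pi\le\|\cdot\|_1$, we have $R_1\le R_\pi$.

**Upper bounds for the radii.** Each of the $(d+1)^2$ blocks of $\mathcal M^n$ has the form $\sum_{|w|=n}a_wT_w$, where $a_w$ is a fixed matrix entry of $M_w$. Its matrix coefficient at $(v,\ell)$ is the pairing of the tensor $a=(a_w)$ with $\phi_n(v,\ell)$.

We have $\|\sum_j\xi_jM_j\|=|\xi|$. So $a$ has norm at most $1$ as a multilinear form on Euclidean space, and this norm is dual to $\|\cdot\|_\pi$.

Also $a_w\in\{0,1\}$, because each $M_j$ maps every basis vector to a basis vector or to zero. Therefore
$$\|a\|_2^2=\sum_wa_w\le\Big\|\sum_jM_j\Big\|^n=d^{n/2}.$$
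It follows that
$$r(\mathcal M)\le1/R_\pi,\qquad r(\mathcal M)\le d^{1/4}/R_2 .$$
Proposition 3.1 now gives the stated upper bound for $R_\pi$ and the stated lower bound for $\lambda_1/R_2^2$.

**Lower bounds for the radii.** By Brownian scaling we may assume $\lambda_1=1$. Then, in $L^2$ norms, $\|f\|\le\|\nabla f\|$ for $f\in H_0^1$, and $\|\nabla Gh\|\le\|h\|$.

For a unit vector $v$, write $T_wv=(f^w,F^w)$. For $p\in\{1,2\}$ and $n\ge1$, put
$$b_n=\Big(\sum_{|w|=n}\|\nabla f^w\|^p\Big)^{1/p}.$$
The numbers $b_1,b_2$ are bounded uniformly in $v$. By (2.1), for unit $\ell$ and $n\ge2$,
$$\|\phi_n(v,\ell)\|_p\le C(b_n+b_{n-1}).$$
So it suffices to bound the growth of $b_n$.

For $p=1$, (2.1) gives $b_{n+2}\le2\sqrt d\,b_{n+1}+d\,b_n$. Hence $b_n\le C\big((1+\sqrt2)\sqrt d\big)^n$, and $R_1\ge(\sqrt2-1)/\sqrt d$.

For $p=2$, (2.1) and an integration by parts give
$$\begin{aligned}
b_{n+2}^2&\le\sum_{i,j}\sum_{|w|=n}\|2\partial_if^{jw}+\delta_{ij}f^w\|^2\\
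&=4b_{n+1}^2-4\sum_{j,w}\langle f^{jw},\partial_jf^w\rangle+d\sum_w\|f^w\|^2\\
&\le4b_{n+1}^2+4b_{n+1}b_n+d\,b_n^2 .
\end{aligned}$$
Let $q=(\sqrt d+5)^{1/2}$. Since $4q\le q^2+4$,
$$4q^2+4q+d\le d+5\sqrt d+29\le d+10\sqrt d+25=q^4 .$$
By induction $b_n\le Cq^n$. Hence $R_2^{-2}\le\sqrt d+5$. ∎
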